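\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\LieG}{\mathfrak{g}}
\newcommand{\LieH}{\mathfrak{h}}
\newcommand{\LieP}{\mathfrak{p}}
\newcommand{\hM}{\widehat{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}

\begin{document}

\title[Locally homogeneous structures: a short proof]{A Short Proof of the Biswas--McKay Theorem on Locally Homogeneous Structures on Projective Varieties}
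\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Biswas and McKay which describes a smooth projective variety with a flat holomorphic Cartan geometry as a tower of fibrations, and identifies the subvarieties which develop. The proof uses neither abundance nor the Iitaka fibration.
\end{abstract}

\maketitle

\section{Introduction}

A flat holomorphic Cartan geometry on a smooth projective variety raises two questions:
\begin{itemize}
\item what shape the variety can have,
\item which of its subvarieties develop to the model.
\end{itemize}
Biswas and McKay answered both for algebraic models \cite[Theorem~1.1]{BM24}. We give a simpler proof of their theorem, in the following form. The terminology is recalled in Section~\ref{section:Cartan}.

\begin{Theorem}\label{theorem:main}
Assume that
\begin{enumerate}
\item $X=G/H$ is a complex homogeneous space and $H$ has finitely many components, as is the case whenever $(X,G)$ is algebraic,
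\item $M$ is a connected smooth projective variety with a flat holomorphic $(X,G)$-geometry.
\end{enumerate}
Then some finite unramified covering of $M$, again called $M$, sits in a tower
\[
M\longrightarrow M'\longrightarrow M''\longrightarrow M'''\longrightarrow S
\]
of smooth projective varieties such that
\begin{itemize}
\item[(a)] no rational curve lies in $M'$, $M''$, $M'''$ or $S$,
\item[(b)] $M\to M'$ is a holomorphic bundle of flag varieties,
\item[(c)] the geometry on $M$, with its structure group reduced to the identity component $H^0$, is the lift of a geometry on $M'$,
\item[(d)] each of the last three arrows is a smooth family of abelian varieties,
\item[(e)] $M'=M'''\times A$ with $A$ an abelian variety, and $M'\to M'''$ is the projection,
\item[(f)] a finite map $Z\to M$ from a connected compact complex analytic variety develops to $X$ on some finite unramified covering of $Z$ if and only if its image lies in a fiber of $M\to M''$,
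\item[(g)] each fiber of $M\to M''$ has a finite unramified covering which develops to $X$,
\item[(h)] the fiber dimension of $M'\to M''$ is at most that of the ant fibration $X\to\overline{X}$,
\item[(i)] there is a holomorphic section of $M'\to S$,
\item[(j)] the canonical bundle $K_S$ is ample.
\end{itemize}
\end{Theorem}

Any of the fibers, or $S$ itself, may be a point. The statement in \cite{BM24} does not mention the reduction to $H^0$ in (c), although the proof makes it \cite[proof of Corollary~9.2]{BM24}. The next example shows that it is needed. Remark~\ref{remark:H} recovers the unreduced form of (c) in every case in which that form is true.

\begin{Example}
Let $G$ be the full automorphism group of $X=\PP^1\times\PP^1$, including the exchange of the factors. Uniformization gives a flat $(X,G)$-geometry to $M=\PP^1\times C$, where $C$ is a curve of genus at least two. Every finite unramified covering of $M$ has the same form, and (a) and (b) force $M'=C$. If the geometry dropped to $C$ with structure group $H$, then $H$ would preserve a line in $\LieG/\LieH$. But $H$ scales the two axes independently and exchanges them, so it preserves no line.
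\end{Example}

\section{The main ideas of the proof}

The difficult part of \cite{BM24} is its Section~16, which follows Jahnke and Radloff \cite{JR13,JR15}. The semisimple part of the holonomy has a Shafarevich fibration, defined on a Zariski open set. Its fibers are covered by abelian varieties, and its base is of general type by a theorem of Zuo. One has to show that, on a finite covering, it is defined and smooth everywhere. In \cite{BM24} this takes five steps:
\begin{itemize}
\item Kawamata's case of the Iitaka conjecture \cite{Kaw85} identifies it with the Iitaka fibration,
\item Lai's theorem on good minimal models \cite{Lai} makes it holomorphic,
\item another theorem of Kawamata \cite{Kaw91} makes it equidimensional,
\item Koll\'ar's theorem \cite[Theorem~6.3]{Kol93} makes it birational to an abelian scheme,
\item a comparison of the two models, fiber by fiber, makes it smooth.
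\end{itemize}
The related structure theorems of H\"oring \cite{Hor}, Greb, Kebekus and Peternell \cite{GKP}, Druel \cite{Dru}, and Broder and Campana \cite{BC} also pass through Koll\'ar's birational model.

We start from the same open fibration, and we keep Zuo's theorem, which is a birational statement about arbitrary projective varieties. We use none of the five steps. Instead of extending the fibration, we extend \emph{the action of the translations of its fibers}. The family of translation groups extends over the whole variety because its period map is bounded. The action then extends because there are no rational curves. So does the map $a$ which adds up the differences between a point and the $d$ points of a multisection. The identity
\[
a(x+t)=a(x)+dt
\]
shows that $S=\{a=0\}$ is smooth and that $(s,t)\mapsto s+t$ is a finite unramified covering. Thus the base is found inside the variety, and no degenerate fiber is ever examined. The same identity gives the splitting (e). The developing subvarieties can then be read off from the factor $A$, without the second Shafarevich fibration of \cite[Section~18]{BM24}.

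Several ingredients are borrowed. For a constant abelian variety, the use of the identity above is classical \cite{Mat,Lie}. That an abelian scheme extends when its monodromy does goes back to Grothendieck \cite{Gro}. Deligne's theory of variations of Hodge structure already enters Koll\'ar's theorem, and level three structures are used for similar purposes in \cite{GKP,Dru}. The triviality of the tangent bundle along developing curves, and Lemma~\ref{lemma:ant}, come from \cite[Sections~8 and~14]{BM24}. The removal of rational curves is due to Biswas and McKay \cite{BM16}, who do not assume flatness; our proof for flat geometries uses the familiar volume argument for compact leaves in K\"ahler manifolds, as in \cite{Per}. No result of \cite{BM16} or \cite{BM24} is assumed.

\section{Summary of the paper}

Section~\ref{section:Cartan} fixes the terminology, and Section~\ref{section:AG} states the results which we quote. Section~\ref{section:rational} constructs $M\to M'$. Section~\ref{section:splitting} splits $A$ off from $M'$. Sections~\ref{section:large} and~\ref{section:applying} show that the other factor is covered by an abelian scheme. Section~\ref{section:develop} assembles the tower.

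\section{Review of flat Cartan geometries}\label{section:Cartan}

\subsection{Development}
Let $H$ be a closed complex subgroup of a complex Lie group $G$, with Lie algebras $\LieH\subset\LieG$, and let $x_0$ be the base point of $X=G/H$. A flat holomorphic $(X,G)$-geometry on a connected complex manifold $M$ amounts to a \emph{holonomy morphism} $\pi_1(M)\to G$, say with image $\Gamma$, and a $\Gamma$-equivariant local biholomorphism
\[
\delta\colon\hM\longrightarrow X,
\]
where $\hM\to M$ is the covering with deck group $\Gamma$ \cite[Chapter~5]{Sha}. The principal $H$-bundle of the geometry is $E=\Gamma\backslash\delta^*G$. Through $\delta$, the elements of $\LieG$ become vector fields on $\hM$ which span every tangent space. Hence $TM$ is a quotient of the flat vector bundle $\Gamma\backslash(\hM\times\LieG)$.

The \emph{holonomy} of a map $Z\to M$, with $Z$ connected, is the image of $\pi_1(Z)$ in $\Gamma$. The map \emph{develops} if its holonomy is trivial, that is, if it lifts to $\hM$. So it develops on a finite unramified covering of $Z$ exactly when its holonomy is finite.

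\subsection{Dropping}
Let $H'\subset G$ be a closed complex subgroup containing $H$. A flat $(G/H',G)$-geometry on $M'$ has a \emph{lift}, the flat $(X,G)$-geometry on $M=\Gamma\backslash(\hM'\times_{G/H'}X)$. We say that the lift \emph{drops} to $M'$. The map $M\to M'$ is a holomorphic bundle with fiber $H'/H$.

If $H$ has finitely many components, a component of $E/H^0$ is a finite unramified covering of $M$. On it the structure group reduces to $H^0$, giving a flat $(G/H^0,G)$-geometry. Lifting, reducing and passing to finite coverings all pull back the holonomy morphism, so none of them affects finiteness of holonomy.

\subsection{The ant fibration}
Two points of $X$ lie in the same fiber of the \emph{anticanonical fibration} when the same holomorphic sections of $-K_X$ vanish at both. This is a homogeneous fiber bundle. Its fibers are homogeneous, so the construction can be repeated on them. The fibration at which this process stops is the \emph{ant fibration} $X\to\overline X$ \cite[Section~8.3]{BM24}.

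\begin{Lemma}\label{lemma:ant}
Let $u\colon Z\to X$ be a holomorphic map from a connected compact complex manifold, with $u^*K_X$ trivial. Then $u(Z)$ lies in an ant fiber.
\end{Lemma}

\begin{proof}
A section of $-K_X$ vanishes at all points of $u(Z)$ or at none, so $u(Z)$ lies in an anticanonical fiber $X_1$. The normal bundle of $X_1$ is trivial, so $u^*K_{X_1}$ is trivial, and we repeat.
\end{proof}

\section{Review of algebraic geometry}\label{section:AG}

This section states the results we quote. None of them concerns Cartan geometries. Throughout, $N$ is a connected smooth complex projective variety. A \emph{curve} in $N$ is a nonconstant holomorphic map from a compact connected Riemann surface. We say that $N$ has \emph{large fundamental group} if no curve lifts to its universal covering. This property passes to finite unramified coverings and excludes rational curves.

\subsection{Rational curves}
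\begin{itemize}
\item[(R1)] If $N$ has no rational curves, every rational map from a smooth projective variety to $N$ is a morphism \cite[Corollary~1.44]{Deb}.
\item[(R2)] If $N$ has no rational curves, then $K_N$ is nef. If $N$ is moreover of general type, then $K_N$ is ample.
\item[(R3)] If the pullback of $TN$ to some rational curve is spanned by global sections, then $N$ is covered by rational curves \cite[Corollary~4.11]{Deb}.
\end{itemize}
Both parts of (R2) come from the cone theorem \cite[Theorem~3.7]{KM}. For the second, write $K_N\sim_{\Q}L+D$ with $L$ ample and $D$ effective. For small rational $\varepsilon>0$ the pair $(N,\varepsilon D)$ is klt, so $K_N+\varepsilon D$ is nef, and adding $\varepsilon L$ shows that $(1+\varepsilon)K_N$ is ample.

\subsection{Flag varieties and tori}
A \emph{flag variety} is a rational homogeneous projective variety.
\begin{itemize}
\item[(F1)] A flag variety is simply connected and has $H^i(\OO)=0$ for $i>0$. Since $\chi(\OO)=1$, it is neither the source nor the target of a nontrivial connected finite unramified covering.
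\item[(F2)] (Borel--Remmert \cite{BR}.) A connected compact homogeneous K\"ahler manifold is the product of a flag variety and a complex torus.
\item[(F3)] Quotients and extensions of nef vector bundles are nef. If $k=\dim N\ge2$ and $h$ is an ample class, every nef bundle on $N$ satisfies $c_2h^{k-2}\le c_1^2h^{k-2}$ \cite[Proposition~1.15, Theorem~2.5]{DPS}.
\item[(F4)] (Yau, Bieberbach; see \cite[Chapter~IV, Section~4]{Kob}.) Suppose that $c_1(N)=0$ in real cohomology and, if $k=\dim N\ge2$, that $c_2(N)h^{k-2}\le0$. Then $N$ has a flat K\"ahler metric, so is a finite unramified quotient of an abelian variety. For any such quotient $\C^k/\pi$, the translations in $\pi$ form a lattice $\Lambda$, which is a characteristic subgroup of finite index, and $\pi/\Lambda$ acts faithfully on $\Lambda$.
\end{itemize}

\subsection{Abelian schemes}
An \emph{abelian scheme} is a smooth projective family of abelian varieties with a zero section.
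\begin{itemize}
\item[(A1)] (Nishi--Matsumura \cite[Theorem~2]{Mat}, \cite{Lie}.) The algebraic group $\Aut^0(N)$ acts on the Albanese variety by translations, and the kernel of $\Aut^0(N)\to\Alb(N)$ is a linear algebraic group.
\item[(A2)] (Deligne \cite[Section~4.2]{Del71}, \cite[Proposition~1.13]{Del87}.) For a smooth projective family over a connected smooth quasi-projective base, the monodromy representation on the rational $H_1$ of a fiber is semisimple, and each isotypic component is a Hodge substructure.
\item[(A3)] (\cite[Chapter~7]{MFK}, \cite[Chapter~8]{BL}.) Abelian varieties of a given dimension, with a polarization of a given degree and a basis of the $3$-torsion, have a quasi-projective fine moduli space. Each component of it is the quotient of Siegel space by a group which acts freely, and which is the monodromy group of $H_1$ of the universal abelian scheme.
\end{itemize}

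\subsection{The Shafarevich fibration}
Let $\sigma$ be a morphism from $\pi_1(N)$ to any group.
\begin{itemize}
\item[(S1)] (Campana \cite{Cam}, Koll\'ar \cite[Theorem~4.1]{Kol93}.) There are a dense Zariski open set $N^\circ\subset N$ and a smooth projective morphism $f\colon N^\circ\to Q$ with connected fibers, onto a smooth quasi-projective variety, with the following properties. The fundamental group of each fiber has finite image under $\sigma$. A curve through a very general point, whose fundamental group has finite image under $\sigma$, lies in a fiber.
\item[(S2)] (Zuo \cite{Zuo}, in the form of \cite[Th\'eor\`eme~1]{CCE}.) If the image of $\sigma$ is torsion free and Zariski dense in a semisimple complex linear algebraic group, then $Q$ is birational to a smooth projective variety of general type.
\end{itemize}

\section{Rational curves and flat geometries}\label{section:rational}

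In this section, we remove the rational curves. Here and in the next section, $H$ is connected and $M$ is a connected smooth projective variety with a flat holomorphic $(X,G)$-geometry. We fix a K\"ahler form $\omega$ on $M$ with integral class and pull it back to $\hM$.

\begin{Lemma}\label{lemma:homogeneous}
Let $Y\subset\hM$ be a connected compact complex submanifold with trivial normal bundle. Let $\LieP\subset\LieG$ be the subalgebra of fields tangent to $Y$. Then $\LieP$ spans $TY$ and contains every element of $\LieG$ which vanishes at a point of $Y$. Moreover $Y=\Phi\times T$, with $\Phi$ a flag variety and $T$ a complex torus.
\end{Lemma}

\begin{proof}
The normal component of a field from $\LieG$ is a section of a trivial bundle on $Y$, hence constant. So a field which is tangent to $Y$ at one point belongs to $\LieP$. This gives both claims about $\LieP$. Thus $Y$ is homogeneous, and (F2) applies.
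\end{proof}

\begin{Lemma}\label{lemma:drop}
Let $\Phi\subset\hM$ be a flag variety with trivial normal bundle. Then the geometry drops to a smooth projective variety $M'$, with connected structure group $H'$, and $H'/H\cong\Phi$.
\end{Lemma}

\begin{proof}
Moving $\delta$ by an element of $G$, we may suppose that $x_0\in\delta(\Phi)$. The algebra $\LieP$ of Lemma~\ref{lemma:homogeneous} then contains $\LieH$, so the connected subgroup $H'$ with Lie algebra $\LieP$ contains $H$. The fields of $\LieP$ are complete on $\Phi$ and span $T\Phi$, so $\delta(\Phi)=H'x_0$. Thus $H'$ is the preimage of a compact set under $G\to X$, and is closed. The covering $\delta\colon\Phi\to H'/H$ is an isomorphism by (F1).

Call the connected components of the fibers of the submersion $\hM\to X\to G/H'$ \emph{leaves}. They are closed submanifolds, and $\Phi$ is one of them. Let $\Omega$ be the union of the compact leaves which have the same volume as $\Phi$. Every compact piece of a leaf has a neighborhood which is smoothly a product over a ball in $G/H'$. So the leaves near a compact leaf are compact, and have the same volume by Stokes' theorem. Hence $\Omega$ is open. The same product neighborhoods show that a leaf $L$ through a limit point of $\Omega$ has volume at most that of $\Phi$. Since $\hM$ covers a compact manifold, Lelong's inequality gives a uniform positive lower bound on the volume of $L$ inside any unit ball centered on $L$. So $L$ is bounded, hence compact, hence contained in $\Omega$. Therefore $\Omega=\hM$.

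Each leaf is now a finite covering of a fiber of $X\to G/H'$, so $\delta$ maps it isomorphically onto that fiber, by (F1). By the product neighborhoods, the space $\hM'$ of leaves is a Hausdorff complex manifold with a local biholomorphism to $G/H'$, and $\hM=\hM'\times_{G/H'}X$. The group $\Gamma$ acts properly discontinuously on $\hM'$, because $\hM\to\hM'$ is proper. It acts freely, because the stabilizer of a leaf is a finite group acting freely on a flag variety. So the geometry drops to $M'=\Gamma\backslash\hM'$. The integral of $\omega^{1+\dim\Phi}$ over the fibers of $M\to M'$ is a K\"ahler form with integral class, so $M'$ is projective.
\end{proof}

\begin{Proposition}\label{proposition:drop}
The geometry drops, with flag variety fibers and connected structure group $H'$, to a smooth projective variety $M'$ without rational curves.
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{lemma:drop} with $\Phi$ of the largest possible dimension, perhaps a point. Suppose that $M'$ contains a rational curve. It lifts to $\hM'$, so $\LieG$ spans $TM'$ along it, and $M'$ is covered by rational curves by (R3). Apply (S1) to the holonomy morphism of $M'$. A very general fiber has finite holonomy and contains a rational curve. A component $Y'\subset\hM'$ of its preimage is therefore compact, has trivial normal bundle and contains a rational curve. By Lemma~\ref{lemma:homogeneous}, $Y'=\Phi'\times T'$ with $\dim\Phi'>0$.

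The preimage of $Y'$ in $\hM$ also has trivial normal bundle, so it is a product $\Phi_1\times T_1$. It has the same fundamental group as $Y'$. Hence $\dim T_1=\dim T'$ and $\dim\Phi_1=\dim\Phi+\dim\Phi'$. The normal bundle of $\Phi_1\times\{0\}$ in $\hM$ is an extension of trivial bundles, so is trivial by (F1). This contradicts the choice of $\Phi$.
\end{proof}

\section{Splitting}\label{section:splitting}

In this section, we split off an abelian factor which accounts for every curve with finite holonomy. The first lemma will be used twice: here over a point, and in Section~\ref{section:large} over a moduli space.

\begin{Lemma}\label{lemma:slice}
Let $U\to\cA$ be an abelian scheme, and $\tau\colon N\to\cA$ a morphism from a connected smooth projective variety. Suppose that $U$ acts on $N$ over $\cA$, and write the action as $x+t$ for $t\in U_{\tau(x)}$. Suppose that $a\colon N\to U$ is a morphism over $\cA$ with
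\[
a(x+t)=a(x)+dt
\]
for some integer $d\ge1$. Then the zero scheme of $a$ is smooth and nonempty. For each component $S$ of it, the map
\[
S\times_{\cA}U\longrightarrow N,\qquad(s,t)\longmapsto s+t,
\]
is a finite unramified covering.
\end{Lemma}

\begin{proof}
Multiplication by $d$ is a finite unramified covering $U\to U$. Its pullback by $a$ is the finite unramified covering
\[
N_1=\{(x,t)\in N\times_{\cA}U : a(x)=dt\}\longrightarrow N.
\]
The automorphism $(s,t)\mapsto(s+t,t)$ of $N\times_{\cA}U$ pulls the equation $a(x)=dt$ back to $a(s)=0$. So it identifies the scheme $\{a=0\}\times_{\cA}U$ with $N_1$, which is smooth and nonempty. Since $U\to\cA$ is smooth and surjective, $\{a=0\}$ is smooth and nonempty too. Finally, each component of $N_1$ covers $N$.
\end{proof}

\begin{Lemma}\label{lemma:velocity}
Suppose that $M$ has no rational curves. Then every velocity vector of a curve with finite holonomy is a value of a holomorphic vector field on $M$.
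\end{Lemma}

\begin{proof}
A finite unramified covering of the curve lifts to a curve $c\colon C\to\hM$. The bundle $c^*T\hM$ is spanned by $\LieG$, and has degree at most zero by (R2). If some fields from $\LieG$ form a basis at one point of $C$, their wedge product therefore has no zero on $C$. So this bundle is trivial, and a field from $\LieG$ which vanishes at one point of $C$ vanishes along all of $C$.

Pick $z\in C$. The stabilizer in $G$ of $\delta(c(z))$ is connected, so it fixes $\delta(c(C))$ pointwise. In particular it fixes the velocity of $\delta\circ c$ at $z$. This velocity therefore extends to a $G$-invariant holomorphic vector field on $X$. Its pullback by $\delta$ is $\Gamma$-invariant and descends to $M$.
\end{proof}

\begin{Proposition}\label{proposition:split}
Suppose that $M$ has no rational curves. Then $M$ has a finite unramified covering $N\times A$, with $A$ an abelian variety, in which every curve with finite holonomy lies in some $\{n\}\times A$. In particular, $N$ has large fundamental group.
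\end{Proposition}

\begin{proof}
Let $A=\Aut^0(M)$. It has no algebraic subgroup $\C$ or $\C^\times$, since a nontrivial orbit would give a rational curve. By (A1), $A\to\Alb(M)$ has finite kernel, so $A$ is an abelian variety. By Poincar\'e reducibility there is a morphism of groups $\Alb(M)\to A$ for which $A\to\Alb(M)\to A$ is multiplication by some $d\ge1$. Lemma~\ref{lemma:slice}, with $\cA$ a point and $a$ the composition $M\to\Alb(M)\to A$, gives an $A$-equivariant finite unramified covering $N\times A\to M$.

The holomorphic vector fields on $M$ form the Lie algebra of $A$, so they lift to fields tangent to the factor $A$. By Lemma~\ref{lemma:velocity}, a curve with finite holonomy has constant projection to $N$. A curve in $N\times\{0\}$ which lifted to the universal covering of $N$ would have trivial holonomy, so there is none.
\end{proof}

\section{Large fundamental groups}\label{section:large}

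In this section, we turn a fibration of an open set into an abelian scheme. No geometric structure is involved.

\begin{Proposition}\label{proposition:extend}
Let $N$ be a connected smooth projective variety with large fundamental group. Let $f\colon N^\circ\to Q$ be a smooth projective morphism from a dense Zariski open subset onto a smooth quasi-projective variety, whose fibers are finite unramified quotients of abelian varieties. Then some finite unramified covering of $N$ is an abelian scheme over a smooth projective variety $S$, and there is a dominant generically finite rational map $S\dashrightarrow Q$.
\end{Proposition}

\begin{proof}
\emph{Step 1: the monodromy factors through $\pi_1(N)$.}
Fix $x\in N^\circ$, let $F$ be the fiber through $x$, and let $\Lambda\subset\pi_1(F,x)$ be the lattice of translations, as in (F4). The first projection $N^\circ\times_QN^\circ\to N^\circ$ has fiber $F$ over $x$ and has the diagonal as a section. So its total space has fundamental group $\pi_1(F)\rtimes\pi_1(N^\circ)$. Since $\Lambda$ is characteristic, $\Lambda\rtimes\pi_1(N^\circ)$ is a subgroup of finite index. The corresponding covering is a smooth projective family over $N^\circ$, whose fiber over $x$ is the abelian variety with lattice $\Lambda$ covering $F$. The second projection shows that $\Lambda\to\pi_1(N^\circ)$ carries the monodromy action to conjugation.

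Let $K$ be the kernel of the surjection $\pi_1(N^\circ)\to\pi_1(N)$. Let $\Lambda'\subset\Lambda$ be generated by the elements $k\lambda-\lambda$, for $k\in K$ and $\lambda\in\Lambda$. These map to commutators with elements of $K$, so $\Lambda'$ has trivial image in $\pi_1(N)$.

Take a simple $\pi_1(N^\circ)$-submodule $W\subset\Lambda\otimes\Q$. As $K$ is normal, the vectors $kw-w$, for $k\in K$ and $w\in W$, span a submodule. This is $0$ if $K$ acts trivially on $W$, and is $W$ otherwise. By (A2), $\Lambda'\otimes\Q$ is therefore a sum of isotypic components, and so a Hodge substructure. Thus $(\Lambda'\otimes\R)/\Lambda'$ is an abelian variety with a finite map to $F\subset N$, and this map lifts to the universal covering of $N$. Since $N$ has large fundamental group, $\Lambda'=0$. So $\pi_1(N^\circ)$ acts on $\Lambda$ through $\pi_1(N)$.

\smallskip
\emph{Step 2: a finite covering.}
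Replace $N$ by the covering defined by the kernel of the action of $\pi_1(N)$ on $\Lambda/3\Lambda$. Replace $N^\circ$ by its preimage, and $f$ by its Stein factorization, which replaces $Q$ by a finite covering. By Minkowski's lemma, an integer matrix of finite order which is the identity modulo $3$ is the identity. Hence $\pi_1(F)/\Lambda$ acts faithfully on $\Lambda/3\Lambda$, and the new fibers are abelian varieties with lattice $\Lambda$.

The translation groups of these fibers form an abelian scheme over $Q$, the relative Albanese variety. An ample line bundle on $N$ polarizes it. Its $3$-torsion has trivial monodromy, since $\pi_1(N^\circ)\to\pi_1(Q)$ is onto. So it is pulled back from the universal abelian scheme $U\to\cA$ over a component $\cA$ of the moduli space in (A3). Let $\tau$ be the composition $N^\circ\to Q\to\cA$. For each $x\in N^\circ$, the group $U_{\tau(x)}$ acts simply transitively on the fiber of $f$ through $x$.

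\smallskip
\emph{Step 3: the map $\tau$ extends to $N$.}
Let $\widetilde N$ be the universal covering of $N$, and $\widetilde N^\circ$ the preimage of $N^\circ$. By Step~1, the lattices have no monodromy on $\widetilde N^\circ$, so $\tau$ lifts to a holomorphic map from $\widetilde N^\circ$ to Siegel space. Realize Siegel space as the set of complex symmetric matrices of operator norm less than $1$. By Riemann's extension theorem, the lift extends to a holomorphic matrix valued function on $\widetilde N$. Its norm is plurisubharmonic, at most $1$, and less than $1$ on $\widetilde N^\circ$. By the maximum principle it is less than $1$ everywhere. The extension is equivariant by continuity, so it descends to a holomorphic map $\tau\colon N\to\cA$. This map is algebraic by Chow's theorem.

\smallskip
\emph{Step 4: the translations extend to $N$.}
After shrinking $Q$, choose a closed subvariety $\Sigma\subset N^\circ$ which is finite and unramified over $Q$, of degree $d\ge1$. Define a morphism $a\colon N^\circ\to U$ by
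\[
a(x)=\sum_{y\in\Sigma,\ f(y)=f(x)}(x-y)\ \in\ U_{\tau(x)},
\]
where $x-y$ is the translation taking $y$ to $x$. The variety $U_N=N\times_{\cA}U$ is an abelian scheme over $N$. It is smooth and projective, and it has no rational curves, because neither its base nor its fibers have any. By (R1), the rational maps
\[
U_N\dashrightarrow N,\quad(x,t)\mapsto x+t,\qquad\text{and}\qquad N\dashrightarrow U_N,\quad x\mapsto(x,a(x)),
\]
are morphisms. The identities
\[
\tau(x+t)=\tau(x),\quad x+0=x,\quad(x+t)+t'=x+(t+t'),\quad a(x+t)=a(x)+dt
\]
hold for $x\in N^\circ$, and so everywhere by density.

Lemma~\ref{lemma:slice} now gives a connected smooth projective subvariety $S\subset N$ for which the abelian scheme $S\times_{\cA}U$ is a finite unramified covering of $N$. In particular $\dim S=\dim Q$, and $S$ meets every orbit. The fibers of $f$ are orbits, so $f\colon S\cap N^\circ\to Q$ is onto, and hence generically finite.
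\end{proof}

\section{Applying the Shafarevich fibration}\label{section:applying}

In this section, we supply the open fibration, by the method of Jahnke and Radloff \cite{JR13,JR15}.

\begin{Theorem}\label{theorem:scheme}
Let $N$ be a connected smooth projective variety with large fundamental group, whose tangent bundle is a quotient of a flat vector bundle $V$. Then some finite unramified covering of $N$ is an abelian scheme over a smooth projective variety $S$ which has ample canonical bundle and no rational curves.
\end{Theorem}

\begin{proof}
Let $L$ be the Zariski closure of the monodromy group of $V$, and $R$ its radical. After a finite unramified covering, $L$ is connected and, by Selberg's lemma, $\sigma\colon\pi_1(N)\to L/R$ has torsion free image. Let $f\colon N^\circ\to Q$ be the fibration (S1) of $\sigma$, and let $F$ be a fiber.

The group $\sigma(\pi_1(F))$ is finite, hence trivial. So the monodromy of $V|_F$ lies in $R$, and is triangular by Lie's theorem. Thus $V|_F$ is an iterated extension of flat line bundles. These have degree zero on all curves, so $V|_F$ and its quotient $TN|_F$ are nef by (F3). But $K_N$ is nef by (R2), so $c_1(TN|_F)=0$ in real cohomology. The normal bundle of $F$ is trivial, so $TF$ and $TN|_F$ have the same Chern classes. By (F3) and (F4), $F$ is a finite unramified quotient of an abelian variety.

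Proposition~\ref{proposition:extend} gives the abelian scheme. Its base $S$ is generically finite over $Q$, so is of general type by (S2). The zero section embeds $S$ in a covering of $N$, so $S$ has no rational curves. By (R2), $K_S$ is ample.
\end{proof}

\section{The subvarieties which develop}\label{section:develop}

In this section, we put the three constructions together.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Pass to a finite unramified covering to reduce the structure group to $H^0$. Proposition~\ref{proposition:drop} gives $M\to M'$, and Proposition~\ref{proposition:split} gives a covering $N\times A\to M'$. The tangent bundle of $N\times A$ is a quotient of a flat bundle. Restricting to $N\times\{0\}$ and projecting, we see that $TN$ is one too. Theorem~\ref{theorem:scheme} gives a covering $M'''\to N$ which is an abelian scheme over $S$. Replace $M'$ by its covering $M'''\times A$, and pull back the bundle $M\to M'$. It remains true that each curve in $M'$ with finite holonomy lies in some $\{m\}\times A$.

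The image of $\pi_1(A)$ in $G$ is abelian. So if two abelian subvarieties of $A$ have finite holonomy, their sum does too. Let $B\subset A$ be the largest abelian subvariety with finite holonomy. The tower is
\[
M\longrightarrow M'=M'''\times A\longrightarrow M''=M'''\times(A/B)\longrightarrow M'''\longrightarrow S.
\]
Statements (a)--(e) and (j) hold by construction, and the zero section gives (i).

A fiber of $M\to M''$ is a bundle of flag varieties over a translate of $B$. Its fundamental group is $\pi_1(B)$, so its holonomy is finite. This proves (g). It also shows that every map into such a fiber has finite holonomy, which is half of (f).

For the other half, first take a curve $C\to\{m\}\times A$ with finite holonomy. It lies in a translate of the image $B_C\subset A$ of the Jacobian of $C$. The image of $H_1(C,\Z)$ has finite index in $\pi_1(B_C)$, so $B_C$ has finite holonomy and $B_C\subset B$. Hence every curve in $M$ with finite holonomy maps to a point of $M''$. Now let $Z\to M$ be a finite map with finite holonomy, with $Z$ compact and connected. Being finite over $M$, the variety $Z$ is projective, so any two of its points are joined by a chain of curves. Each of these curves has finite holonomy, so $Z$ maps to a point of $M''$. This proves (f). A finite unramified covering of $Z$ then lifts to the covering of the fiber given by (g), which is how (f) is phrased in \cite{BM24}.

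Finally, let $Y\subset\hM$ be a component of the preimage of a fiber of $M\to M''$. It is compact by (g), and has trivial normal bundle. So $Y=\Phi\times T$ by Lemma~\ref{lemma:homogeneous}. The group $\pi_1(T)=\pi_1(Y)$ has finite index in $\pi_1(B)$, so $\dim T=\dim B$. By adjunction, $K_{\hM}$ is trivial along $\{y\}\times T$ for any $y\in\Phi$. The local biholomorphism $\hM\to G/H^0\to X$ therefore restricts to an immersion $T\to X$ along which $K_X$ is trivial. By Lemma~\ref{lemma:ant}, its image lies in an ant fiber of $X$. This proves (h).
\end{proof}

\begin{Remark}\label{remark:H}
Let $H'\supset H^0$ be the connected structure group on $M'$. Statement (c) holds without reducing the structure group exactly when $H$ normalizes $H'$. Indeed, if it does, then $HH'$ is a closed subgroup, and the covering $H'/H^0\to HH'/H$ is an isomorphism by (F1). So the unreduced geometry on $M$ is the lift of the induced $(G/HH',G)$-geometry on $M'$. Conversely, suppose that the unreduced geometry drops to $M'$ with structure group $H_1\supset H$. Comparing the tangent spaces to the fibers of $M\to M'$ gives $H_1^0=H'$, so $H$ normalizes $H'$.
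\end{Remark}

\end{document}
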